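\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,body={150mm,220mm},centering]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\m}{\mathcal}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf\sffamily Markovian quadratic BSDEs and viscous Hamilton--Jacobi equations without convexity:\\ the exact growth class for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{\sffamily Abstract.}\quad We determine how fast the data of a viscous Hamilton--Jacobi equation, or of the associated Markovian BSDE, may grow if the solution is to be unique for every Hamiltonian of quadratic type, convex or not. In dimension $d\geq2$, uniqueness holds for all data of size $O(M(|x|))$ if and only if $\int^\infty rM(r)^{-2}\,dr=\infty$. The threshold is thus near $|x|\sqrt{\ln|x|}$, far below the quadratic growth of the convex theory. Beyond it, the generator $z_1z_2$ has an infinite-dimensional family of classical solutions with the same smooth data. In particular the comparison principle fails for Isaacs equations with two unbounded controls. In dimension one, uniqueness holds up to every subquadratic power for all generators $f(z)$ with Lipschitz derivative.
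\end{quote}

\section{Introduction}
Let $X$ be a nondegenerate diffusion in $\rset^d$, driven by a Brownian motion $B$, with infinitesimal generator $\m L$. Our subject is uniqueness for the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,\qquad 0\leq t\leq T,
\end{equation}
and for the viscous Hamilton--Jacobi equation
\begin{equation}\label{pde}
\partial_tu+\m Lu+f(t,x,u,\sigma^*\nabla u)=0,\qquad u(T,\cdot)=g,
\end{equation}
when $f$ grows quadratically in $z$ and $g$ is unbounded.

For bounded data, Kobylanski \cite{Kob00} proved existence and uniqueness, and convexity plays no role. Briand and Hu \cite{BH06} showed that an exponential moment of the terminal value is enough for existence. This covers all $g=O(|x|^\alpha)$ with $\alpha<2$. They obtained uniqueness in \cite{BH08} for generators that are convex or concave in $z$. The moment condition was then lowered by Delbaen, Hu and Richou \cite{DHR11,DHR15}, and suitable perturbations of convex generators were treated in \cite{FHT20,WZF24}; see the survey \cite{FHT23}. On the analytic side, Da Lio and Ley \cite{DLL06} proved comparison, among functions of quadratic growth, for Isaacs equations in which only one player has unbounded controls. They singled out the case of two unbounded controls, neither of which dominates the other, and left it open except for a first order equation on the line.

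For a general non-convex generator, the closest results are those of Richou \cite{Ric12} and Briand and Richou \cite{BR18}. They need no ellipticity, but they replace convexity by a bound on the derivative of the data. Up to a bounded perturbation, $\nabla g$ must grow at most linearly when the noise is additive, and must be bounded when $\sigma$ depends on $x$.

We find the exact condition on the size of $g$. To describe it, take $X=B$ and a generator $f(z)$ with $|\nabla f(z)|\leq K(1+|z|)$. Let $M(r)/r$ be nondecreasing and $M(r)/r^\alpha$ nonincreasing for some $\alpha<2$. \emph{In dimension $d\geq2$, uniqueness holds for all such $f$ and all Borel functions $g=O(M(|x|))$ if and only if}
\begin{equation}\label{test}
\int_1^{\infty}\frac{r\,dr}{M(r)^2}=\infty.
\end{equation}
Here uniqueness is meant among solutions with exponential moments. Condition \eqref{test} plays the part of T\"acklind's condition for the heat equation \cite{Tac36}. We prove its sufficiency for a class of equations with variable coefficients. It is necessary for each indefinite quadratic form $f$, so the convexity assumptions of \cite{BH08,DLL06} cannot be dropped even for the simplest zero-sum linear-quadratic game. In dimension one, by contrast, \eqref{test} is not needed when $f'$ is Lipschitz.

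One example explains both directions. Take $f(z)=z_1z_2$. For every constant $q>0$,
$$
u(x)=q\,x_2\tanh(qx_1)
$$
solves $\frac12\Delta u+\partial_1u\,\partial_2u=0$. On a ball of radius $R$ this function has size $m=qR$. Its gradient, however, reaches $q^2R=m^2/R$ in a thin layer around the axis $x_1=0$. We show that this is the worst case: away from the terminal time, a solution of size $M$ has a gradient of size at most $M(r)^2/r$ at distance $r$ from the origin. The gradient bounds the speed at which perturbations travel. Hence \eqref{test} says that nothing comes in from infinity in finite time, and a localization along a moving boundary turns this into uniqueness.

Now let $q$ increase slowly with $x_2$, so that the integral converges. A displacement of the layer can then arrive from infinity at once. We prove that the position of the layer at infinity can be prescribed as an arbitrary $\m C^1$ function of time that vanishes at $T$. For instance, let $\chi$ be a smooth cut-off function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set
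\begin{equation}\label{example}
g(x)=\chi(x_2)\,x_2\,q(x_2)\tanh\big(q(x_2)\,x_1\big),\qquad q(r)=(1+\ln r)^a,\quad 0<a<1.
\end{equation}
The BSDE with terminal value $g(B_T)$ and generator $z_1z_2$ has exactly one solution with all exponential moments if $a\leq1/2$, and uncountably many if $a>1/2$. This holds for every $T>0$. Since $\nabla g=O(|x|\ln^{2a}|x|)$, the linear bound of \cite{Ric12} on $\nabla g$ is also optimal up to a logarithm.

\bigskip

Section~\ref{nota} fixes the notation and recalls three classical facts. Section~\ref{quad} contains two a priori estimates and the main theorems, which are proved in Sections~\ref{proofu} and~\ref{proofn}. Section~\ref{add} draws the consequences for viscosity solutions and for homogeneous generators. Dimension one is treated in Section~\ref{one}.

\section{Notations}\label{nota}
We fix $T>0$ and a $d$-dimensional Brownian motion $B$ with its augmented filtration $(\m F_t)$. We write $\jb x=(1+|x|^2)^{1/2}$, and $\m B_k$ is the open ball of radius $k$ centred at the origin. The letter $C$ stands for a constant that may change from line to line. The process $X$ solves
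$$
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t
$$
from a deterministic starting point, and $\m L=\frac12\tr(\sigma\sigma^*\nabla^2)+b\cdot\nabla$.

Equation \eqref{bsde} is called BSDE$(g,f)$. A solution is a predictable pair $(Y,Z)$ that satisfies \eqref{bsde}, with $Y$ continuous and $\int_0^T(|Z_t|^2+|f(t,X_t,Y_t,Z_t)|)\,dt<\infty$ almost surely. A process is of class (D) when its values at stopping times are uniformly integrable.

We put
$$
\m Nu=\partial_tu+\m Lu+f(t,x,u,\sigma^*\nabla u).
$$
Let $u$ be continuous on $[0,T]\times\rset^d$ and $\m C^{1,2}$ on $[0,T)\times\rset^d$. We call $u$ a classical solution, subsolution or supersolution when $\m Nu=0$, $\m Nu\geq0$ or $\m Nu\leq0$, respectively.

We shall use the following known results.

\medskip\noindent
\textbf{(F1)} Let $\tau\leq T$ be a stopping time. Suppose that, on $[0,\tau]$, $dY=-F\,dt+Z\cdot dB$ with $|Y|\leq C$ and $|F|\leq C(1+|Z|^2)$. Then the BMO norm of $\int_0^{\cdot\wedge\tau}Z\cdot dB$ is bounded in terms of $C$ and $T$; this follows from It\^o's formula for $e^{4CY}$. The stochastic exponential of a BMO martingale is a uniformly integrable martingale \cite[Theorem 2.3]{Kaz94}.

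\medskip\noindent
\textbf{(F2)} Consider a random generator which is continuous in $(y,z)$ and bounded by $C(1+|y|+|z|^2)$. Let $(Y^n,Z^n)$ be solutions for this generator, with $(Y^n)$ monotone and uniformly bounded. Then $Y^n$ converges to some $Y$, $Z^n$ converges to some $Z$ in $\mathrm L^2(dt\otimes d\p)$, and $(Y,Z)$ is a solution with terminal value $\lim Y^n_T$. See \cite[Proposition 2.4]{Kob00} and \cite{BH06}.

\medskip\noindent
\textbf{(F3)} Under assumption \eqref{h2} below, $\m Nu=0$ is a uniformly parabolic equation with locally Lipschitz coefficients and quadratic growth in the gradient. In a cylinder $[0,T)\times\m B_k$, classical subsolutions and supersolutions obey the comparison principle. For continuous data on $\{t=T\}\cup\{|x|=k\}$, the Dirichlet problem has a classical solution which is continuous up to the boundary. A uniformly bounded family of solutions is relatively compact in $\m C^{1,2}_{\rm loc}([0,T)\times\m B_k)$. See \cite[Chapter V]{LSU68} and \cite[Chapter XII]{Lie96}.

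\section{Markovian quadratic BSDEs}\label{quad}
Let $\kappa\in[0,1]$. Growth is measured by a function $M:[1,\infty)\to[1,\infty)$ such that, for some $\alpha<2$,
\begin{equation}\label{h1}\tag{H1}
M(r)/r^{(1+\kappa)/2}\ \text{ is nondecreasing},\qquad M(r)/r^\alpha\ \text{ is nonincreasing}.
\end{equation}
Thus $M$ is continuous, $M(r)\geq r^\kappa$ and $M(2r)\leq4M(r)$. For $x\in\rset^d$ we abbreviate $M(\jb x)$ to $M(x)$.

We assume that $b$, $\sigma$ and $f$ are locally Lipschitz and that, for some $K\geq1$, $\beta\geq0$ and $\gamma>0$,
\begin{equation}\label{h2}\tag{H2}
\begin{split}
&|b(t,0)|+|\nabla_xb|+|\sigma|+|\sigma^{-1}|+\jb x^\kappa|\nabla_x\sigma|\leq K,\\
&|f(t,x,0,z)|\leq KM(x)+\tfrac\gamma2|z|^2,\\
&|f(t,x,y,z)-f(t,x,y',z')|\leq\beta|y-y'|+K(1+|z|+|z'|)|z-z'|,\\
&|f(t,x,y,z)-f(t,x',y,z)|\leq K\big(M(x)+|y|+|z|+\jb x^{-\kappa}|x-x'|\,|z|^2\big).
\end{split}
\end{equation}
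The last line is required only for $|x-x'|\leq1$. The main case is $\kappa=1$. It includes additive noise with a Lipschitz drift and every generator $f(z)$ with $|\nabla f(z)|\leq K(1+|z|)$. The value $\kappa=0$ allows any bounded, uniformly elliptic, Lipschitz $\sigma$.

The condition for uniqueness is
\begin{equation}\label{h3}\tag{H3}
\int_1^\infty\frac{r^\kappa\,dr}{M(r)^2}=\infty.
\end{equation}

We call a solution \emph{admissible} if $e^{\lambda|Y|}$ is of class (D) for some $\lambda>\gamma e^{\beta T}$. The number $\gamma e^{\beta T}$ is the exponent of \cite{BH06}. Our first estimate is a Markovian form of the a priori bound of that paper.

\begin{lemme}\label{apriori}
Assume \eqref{h1} and \eqref{h2}, and let $A>0$. There is a classical supersolution $W$ with $AM\leq W\leq CM$ such that $-W$ is a subsolution.

If $|g|\leq AM$, a solution of BSDE$(g,f)$ is admissible if and only if $|Y_t|\leq CM(X_t)$ for some constant $C$. In that case $\sup_t|Y_t|$ has exponential moments of all orders.
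\end{lemme}

\begin{proof}
We may suppose $A\geq K$. Let $\varphi$ be a smooth probability density with compact support in $(1,2)$, and put $\tilde M(x)=\int M(a\jb x)\varphi(a)\,da$. Then $\tilde M$ is smooth, $M\leq\tilde M\leq4M$, and $\jb x|\nabla\tilde M|+\jb x^2|\nabla^2\tilde M|\leq CM$. Hence $|\m L\tilde M|\leq C_0\tilde M$. Since $\alpha<2$, we also have $|\nabla\tilde M|^2=o(M)$ at infinity. Set
$$
W(t,x)=e^{(C_0+\beta+2)(T-t)}\big(A\tilde M(x)+A'\big).
$$
Then $\partial_tW+\m LW+KM+\beta W\leq-W$. So, for any $c>0$, we can choose $A'$ so large that
\begin{equation}\label{eqW}
\partial_tW+\m LW+KM+\beta W+c\,|\sigma^*\nabla W|^2\leq0.
\end{equation}
The choice $c=\gamma/2$ proves the first assertion.

Let $(Y,Z)$ be admissible with exponent $\lambda$, and put $\gamma'=\lambda e^{-\beta T}>\gamma$. Choose $c$ such that $\frac\gamma2|z+z'|^2\leq\frac{\gamma'}2|z|^2+c|z'|^2$ for all $z,z'$, and take the corresponding $W$. Let $D_t=Y_t-W(t,X_t)$ and $V_t=Z_t-\sigma^*\nabla W(t,X_t)$. By \eqref{eqW}, on $\{D_t>0\}$ the drift of $D$ is at least $-\beta D_t-\frac{\gamma'}2|V_t|^2$. By the It\^o--Tanaka formula, $\exp(\gamma'e^{\beta t}D_t^+)$ is a local submartingale. It is dominated by $e^{\lambda|Y|}$ and equals $1$ at time $T$. Therefore $D\leq0$. The same argument applies to $-Y$.

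Conversely, $\sup_t|X_t|$ has Gaussian tails, because $\sigma$ is bounded and $b$ grows at most linearly. As $\alpha<2$, the variable $\sup_tM(X_t)$ has all exponential moments.
\end{proof}

The second estimate is a gradient bound which is polynomial in the size of the solution. It is proved by the two-point method of Ishii and Lions \cite{IL90}; see \cite{PP13} for parabolic equations with unbounded solutions. The example of the introduction shows that the term $M^2/\jb x$ cannot be improved as a local estimate.

\begin{lemme}\label{grad}
Assume \eqref{h1} and \eqref{h2}. If $u$ is a classical solution with $|u|\leq AM$, then
$$
|\nabla u(t,x)|\leq C\left(\frac{M(x)^2}{\jb x^\kappa}+\frac{M(x)}{\sqrt{T-t}}\right),\qquad t<T,
$$
where $C$ depends on $u$ only through $A$.
\end{lemme}

\begin{proof}
Fix $t_0<T$ and $x_0$. Put $R=\jb{x_0}$, $\tau=(T-t_0)/2$ and $m=4(1+A)M(R)$. Then $m\geq R^\kappa$. On the ball $|x-x_0|\leq R/2$ we have $\jb x\geq R/2$, $M\leq m$ and $|u|\leq m$.

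Let $\delta\in(0,1/4]$, to be chosen below, and let $\psi(r)=m(4r/\delta-r^2/\delta^2)$. On $[0,\delta]$ we have $0<\psi'\leq4m/\delta$ and $\psi''=-2m/\delta^2$, and $\psi(\delta)=3m$. Consider
$$
\Theta(t,x,x')=u(t,x)-u(t,x')-\psi(|x-x'|)-\frac{32m}{R^2}|x-x_0|^2-\frac{2m}\tau(t-t_0)
$$
for $t_0\leq t\leq t_0+\tau$, $|x-x_0|\leq R/4$ and $|x-x'|\leq\delta$.

Suppose that $\Theta$ has a positive maximum at $(t,x,x')$. Then $t<t_0+\tau$, $|x-x_0|<R/4$, and $r=|x-x'|$ lies in $(0,\delta)$. With $e=(x-x')/r$, the first order conditions give
\begin{gather*}
\partial_tu(t,x)-\partial_tu(t,x')\leq2m/\tau,\\
\nabla u(t,x')=p:=\psi'(r)e,\qquad\nabla u(t,x)=p+\tilde p,\qquad|\tilde p|\leq16m/R.
\end{gather*}
Note that $|p|\leq4m/\delta$ and $r|p|\leq4m$. The second order condition says that, for all $v,v'\in\rset^d$,
\begin{equation}\label{second}
v\cdot\nabla^2u(t,x)v-v'\cdot\nabla^2u(t,x')v'\leq(v-v')\cdot P(v-v')+\frac{64m}{R^2}|v|^2,
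\end{equation}
where $P=\psi''(r)\,e\otimes e+r^{-1}\psi'(r)(I-e\otimes e)$.

Write $\sigma\sigma^*=\nu I+\Sigma^2$ with $\nu=1/(2K^2)$ and $\Sigma$ symmetric and positive. Since $\Sigma^2\geq\nu I$, the matrix $\Sigma$ is bounded and Lipschitz in $x$. Use \eqref{second} with $v=-v'=e$, and with $v=v'$ running through an orthonormal basis of $e^\perp$. This gives
$$
\Delta u(t,x)-\Delta u(t,x')\leq4\psi''(r)+Cm.
$$
Next let $v$ and $v'$ be corresponding columns of $\Sigma(t,x)$ and $\Sigma(t,x')$. This gives
$$
\tr(\Sigma^2\nabla^2u)(t,x)-\tr(\Sigma^2\nabla^2u)(t,x')\leq C(r|p|+m)\leq Cm.
$$
The drift terms differ by at most $C(R|\tilde p|+r|p|)\leq Cm$. Altogether,
$$
\m Lu(t,x)-\m Lu(t,x')\leq-4\nu m/\delta^2+Cm.
$$
By \eqref{h2}, the values of $f$ at the two points differ by at most
$$
C(1+|p|+|\tilde p|)\big(|\tilde p|+R^{-\kappa}r|p|\big)+C\big(m+|p|+R^{-\kappa}r|p|^2\big)\leq\frac{Cm^2}{\delta R^\kappa}.
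$$
Subtracting the two equations, we obtain
$$
0\leq\frac{2m}\tau-\frac{4\nu m}{\delta^2}+\frac{C_1m^2}{\delta R^\kappa},
$$
where $C_1$ does not depend on $\delta$, $t_0$ or $x_0$. This is false for $\delta=\min\{1/4,\ \sqrt{\nu\tau},\ \nu R^\kappa/(C_1m)\}$.

For this $\delta$ we therefore have $\Theta\leq0$. Taking $t=t_0$, $x=x_0$ and letting $x'\to x_0$, we get $|\nabla u(t_0,x_0)|\leq4m/\delta$, which is the stated bound.
\end{proof}

We can now state the two main results.

\begin{thm}\label{uniq}
Assume \eqref{h1}, \eqref{h2} and \eqref{h3}, and let $g$ be a Borel function with $|g|\leq AM$. Then BSDE$(g,f)$ has exactly one admissible solution. The process $Y$ is nondecreasing with respect to $g$, and
\begin{equation}\label{bounds}
|Y_t|\leq CM(X_t),\qquad|Z_t|\leq C\left(\frac{M(X_t)^2}{\jb{X_t}^\kappa}+\frac{M(X_t)}{\sqrt{T-t}}\right),\qquad dt\otimes d\p\text{--a.e.}
\end{equation}
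If $g$ is continuous, then $Y_t=u(t,X_t)$ for a classical solution $u$ of \eqref{pde} with $|u|\leq CM$.
\end{thm}

For $\kappa=1$, condition \eqref{h3} cannot be weakened. We show this for all generators $f=f(z)$ that resemble $z_1z_2$ on a half-plane:
\begin{equation}\label{h4}\tag{H4}
|f(z_1,z_2,0,\dots,0)-z_1z_2|\leq K(1+z_1+z_2^2),\qquad z_1\geq0,\quad z_2\in\rset.
\end{equation}

\begin{thm}\label{nonuniq}
Let $d\geq2$, $X=B$ and $\kappa=1$. Assume that $M$ satisfies \eqref{h1} but not \eqref{h3}. There are a function $g\in\m C^\infty(\rset^d)$ with $|g|\leq M$ and a function $q$ increasing to infinity with the following property.

Let $T>0$, and let $f=f(z)$ satisfy \eqref{h2} and \eqref{h4}. For every $\ell\in\m C^1([0,T])$ with $\ell(T)=0$, equation \eqref{pde} has a classical solution $u^\ell$ such that $|u^\ell|\leq C_\ell M$ and
\begin{equation}\label{limit}
\lim_{x_2\to+\infty}\frac{u^\ell(t,x)}{x_2\,q(x_2)}=\sgn\big(x_1-\ell(t)\big),\qquad0\leq t\leq T,\quad x_1\neq\ell(t).
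\end{equation}
The pairs $\big(u^\ell(t,B_t),\nabla u^\ell(t,B_t)\big)$ are distinct admissible solutions of BSDE$(g,f)$.
\end{thm}

We do not know whether \eqref{h3} is also necessary when $\kappa<1$.

\section{Proof of Theorem~\ref{uniq}}\label{proofu}
Assumptions \eqref{h1} and \eqref{h2} are in force in this section. We begin with a standard construction, which will be used again in Section~\ref{proofn}.

\begin{lemme}\label{exist}
Let $v$ be a classical subsolution, $\bar v$ a classical supersolution, and $G$ a continuous function with $v\leq G\leq\bar v$. There is a classical solution $u$ with $v\leq u\leq\bar v$ and $u(T,\cdot)=G(T,\cdot)$. The pair $\big(u(t,X_t),\sigma^*\nabla u(t,X_t)\big)$ solves BSDE$(G(T,\cdot),f)$.
\end{lemme}

\begin{proof}
Let $u_n$ solve the Dirichlet problem in $[0,T)\times\m B_n$ with data $G$. By (F3), $v\leq u_n\leq\bar v$, and a subsequence converges to a solution $u$ on $[0,T)\times\rset^d$.

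Fix $k$ and let $c_k$ be the maximum of $|v|+|\bar v|$ for $|x|\leq k+1$. For $n>k+1$, the function $u_n$ lies between the solutions of the Dirichlet problems in $[0,T)\times\m B_{k+1}$ with data $G\pm2c_k(|x|-k)^+$. These two solutions are continuous and equal to $G$ on $\{T\}\times\m B_k$. So $u$ extends continuously to $t=T$ with the value $G(T,\cdot)$.

It\^o's formula gives the BSDE on each interval $[0,T-\varepsilon]$. Let
\begin{equation}\label{tauk}
\tau_k=\inf\{t:|X_t|\geq k\}\wedge T.
\end{equation}
By (F1), $\e\int_0^{\tau_k\wedge(T-\varepsilon)}|Z_t|^2dt$ is bounded uniformly in $\varepsilon$. Almost surely $\tau_k=T$ for large $k$. Hence $\int_0^T|Z_t|^2dt<\infty$, and we may let $\varepsilon\to0$.
\end{proof}

We now compare two solutions when a bound on $Z$ is known for only one of them. A strategy of this kind appears in \cite{BR18}, where a Girsanov density on the whole of $[0,T]$ is assumed to lie in some $\mathrm L^p$ with $p>1$. The bound \eqref{bounds} is too weak to give that, and we localize along a moving boundary instead.

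Let $\omega$ be a continuous nondecreasing function on $[1,\infty)$ such that
\begin{equation}\label{osgood}
\omega(r)\geq r,\qquad\int_1^\infty\frac{dr}{\omega(r)}=\infty,
\end{equation}
and let $L>0$. We call a point $(t,x,y,z)$ with $t<T$ \emph{tame} if
$$
|f(t,x,y,z+\zeta)-f(t,x,y,z)|\leq\frac{L\,\omega(\jb x)}{\sqrt{T-t}}\,|\zeta|+L|\zeta|^2\qquad\text{for all }\zeta\in\rset^d.
$$

\begin{lemme}\label{barrier}
Let $A>0$. There are continuous functions $R_n:[0,T]\to[n,\infty)$ and $\Psi_n:[0,T]\times\rset^d\to\rset_+$, with $\Psi_n$ of class $\m C^{1,2}$ for $t<T$, such that
\begin{enumerate}
\item $\Psi_n\to0$ pointwise, and $\nabla\Psi_n$ is bounded on bounded sets for each $n$;
\item $\Psi_n(t,x)\geq A\jb x^2$ when $\jb x=R_n(t)$;
\item for $t<T$ and $\jb x\leq R_n(t)$,
\begin{equation}\label{strict}
\partial_t\Psi_n+\m L\Psi_n+\beta\Psi_n+\frac{L\,\omega(\jb x)}{\sqrt{T-t}}\,|\sigma^*\nabla\Psi_n|+L|\sigma^*\nabla\Psi_n|^2<0.
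\end{equation}
\end{enumerate}
\end{lemme}

\begin{proof}
For $\Lambda>0$ let $R_n$ solve
$$
R_n'(t)=\frac{\Lambda\,\omega(R_n(t))}{\sqrt{T-t}},\qquad R_n(0)=n.
$$
By \eqref{osgood}, $R_n$ stays finite on $[0,T]$. With $N=2LAe^{\beta T}$, put
$$
\Phi_n=\exp\big(N(2\jb x^2-R_n(t)^2)\big),\qquad\Psi_n=\frac{e^{-\beta t}}{2L}\ln(1+\Phi_n).
$$
The first two properties are clear. For $\jb x\leq R_n(t)$ we have $|\sigma^*\nabla\Phi_n|\leq CR_n\Phi_n$ and $\m L\Phi_n\leq CR_n^2\Phi_n$. Since $R_n\leq\omega(R_n)$, it follows that
$$
E_n:=\partial_t\Phi_n+\m L\Phi_n+\frac{L\,\omega(\jb x)}{\sqrt{T-t}}\,|\sigma^*\nabla\Phi_n|\leq(C-2N\Lambda)\,\frac{R_n\,\omega(R_n)}{\sqrt{T-t}}\,\Phi_n,
$$
where $C$ depends neither on $n$ nor on $\Lambda$. Fix $\Lambda>C/(2N)$, so that $E_n<0$. The function $\psi=\ln(1+\Phi_n)$ satisfies $\m L\psi+\frac12|\sigma^*\nabla\psi|^2=\m L\Phi_n/(1+\Phi_n)$. Hence the left side of \eqref{strict} is at most $e^{-\beta t}E_n/(2L(1+\Phi_n))$, which is negative.
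\end{proof}

\begin{prop}\label{compare}
Let $(Y,Z)$ and $(Y',Z')$ solve BSDE$(g,f)$ and BSDE$(g',f)$, with $|Y_t|+|Y'_t|\leq A\jb{X_t}^2$. Suppose that $(t,X_t,Y_t,Z_t)$ is tame $dt\otimes d\p$--a.e. If $g'\leq g$ then $Y'\leq Y$, and if $g'\geq g$ then $Y'\geq Y$.
\end{prop}

\begin{proof}
The second statement follows from the first by changing $f$ to $-f(t,x,-y,-z)$. So let $g'\leq g$. For $n>\jb{X_0}$ define
$$
\rho_n=\inf\{t:\jb{X_t}\geq R_n(t)\}\wedge T,\qquad\tilde Y_t=Y_t+\Psi_n(t,X_t),\qquad\tilde Z_t=Z_t+\sigma^*\nabla\Psi_n(t,X_t).
$$
By Lemma~\ref{barrier}, $Y'_{\rho_n}\leq\tilde Y_{\rho_n}$. By It\^o's formula, tameness and \eqref{strict}, we have on $[0,\rho_n]$
$$
d\tilde Y_t=-\tilde F_t\,dt+\tilde Z_t\cdot dB_t,\qquad\tilde F_t\geq f(t,X_t,\tilde Y_t,\tilde Z_t).
$$
On the same interval write
$$
f(t,X_t,Y'_t,Z'_t)-f(t,X_t,\tilde Y_t,\tilde Z_t)=a_t(Y'_t-\tilde Y_t)+\vartheta_t\cdot(Z'_t-\tilde Z_t),
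$$
with $|a_t|\leq\beta$ and $|\vartheta_t|\leq C_n(1+|Z_t|+|Z'_t|)$. The processes $X$, $Y$ and $Y'$ are bounded up to time $\rho_n$. By (F1), the stochastic exponential of $\int_0^{\cdot\wedge\rho_n}\vartheta\cdot dB$ defines a probability equivalent to $\p$. Under it, the process $e^{\int_0^ta_sds}(Y'_t-\tilde Y_t)$, stopped at $\rho_n$, is a bounded local submartingale with a nonpositive final value. Thus $Y'_t\leq Y_t+\Psi_n(t,X_t)$ for $t\leq\rho_n$. Almost surely $\rho_n=T$ for large $n$, and $\Psi_n\to0$.
\end{proof}

We turn to the theorem. Take $\omega(r)=M(r)^2/r^\kappa$. By \eqref{h1} and \eqref{h3} this function is nondecreasing, satisfies \eqref{osgood}, and dominates $M$. By the third line of \eqref{h2}, a solution that satisfies \eqref{bounds} is tame for a suitable $L$.

Let $\m G$ be the set of Borel functions $g$ with $|g|\leq AM$ for which BSDE$(g,f)$ has a solution satisfying \eqref{bounds}. We choose the constant in \eqref{bounds} as follows. If $g$ is continuous, Lemma~\ref{exist} applies with $v=-W$, $\bar v=W$ and $G=g$. By Lemma~\ref{grad}, the resulting solution satisfies \eqref{bounds} with a constant that depends on $g$ only through $A$. We fix this constant. Then $\m G$ contains all continuous functions bounded by $AM$.

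Next let $g_n\in\m G$ converge monotonically to $g$, and let $(Y^n,Z^n)$ be the corresponding solutions. By Proposition~\ref{compare} the sequence $(Y^n)$ is monotone; call its limit $Y$. We use the localization of \cite{BH06}, with the stopping times \eqref{tauk}. For fixed $k$, the pairs $(Y^n_{t\wedge\tau_k},Z^n_t\ind_{t\leq\tau_k})$ and the generator $\ind_{t\leq\tau_k}f(t,X_t,y,z)$ satisfy the hypotheses of (F2). The limits obtained for different $k$ agree on their common intervals, and $\tau_k=T$ for large $k$. They therefore define a solution $(Y,Z)$ of BSDE$(g,f)$. A subsequence of $(Z^n)$ converges almost everywhere to $Z$, so \eqref{bounds} is preserved and $g\in\m G$.

By the monotone class theorem, $\m G$ contains every Borel function bounded by $AM$. The solutions so obtained are admissible by Lemma~\ref{apriori}. The same lemma shows that any admissible solution satisfies $|Y'_t|\leq CM(X_t)\leq C\jb{X_t}^2$. Proposition~\ref{compare} now gives the uniqueness of $Y$, hence of $Z$, and the monotonicity in $g$. \qed

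\section{Proof of Theorem~\ref{nonuniq}}\label{proofn}
All functions will depend on $(t,x_1,x_2)$ only, so we may take $d=2$. We write $r$ for $x_2$. The subscripts $1$ and $2$ on a function denote derivatives in $x_1$ and $r$.

\subsection{The terminal function}
We first construct a smooth function $q\geq1$ such that, for $r\geq1$,
\begin{equation}\label{q}
rq(r)\leq M(r),\qquad0\leq rq'(r)\leq1,\qquad r^2|q''(r)|\leq C,\qquad\int_1^\infty\frac{dr}{rq(r)^2}<\infty.
\end{equation}
Let $Q_0(\eta)=e^{-\eta}M(e^\eta)$ for $\eta\geq0$ and $Q_0(\eta)=M(1)$ for $\eta<0$. This function is nondecreasing, and $\int_0^\infty Q_0^{-2}<\infty$ because \eqref{h3} fails. The function
$$
Q_1(\eta)=\inf_{a\geq0}\{Q_0(\eta-a)+a\}
$$
is nondecreasing and $1$-Lipschitz, with $1\leq Q_1\leq Q_0$. Moreover $Q_1(\eta)\geq\min\{Q_0(\eta/2),\eta/2\}$ for $\eta\geq0$, so $\int_0^\infty Q_1^{-2}<\infty$. With $\varphi$ as in the proof of Lemma~\ref{apriori}, the function $q(r)=\int Q_1(\ln r-a)\varphi(a)\,da$ satisfies \eqref{q}.

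Only \eqref{q} is used below. It implies that $q(r)\to\infty$ and $q(r)\leq C+\ln r$. For $M(r)=r(1+\ln r)^a$ with $1/2<a<1$, one can simply take the function $q$ of \eqref{example}.

With the cut-off $\chi:\rset\to[0,1]$ of the introduction, we put
$$
g(x_1,r)=\chi(r)\,r\,q(r)\tanh\big(q(r)x_1\big),\qquad G(t,x_1,r)=g(x_1-\ell(t),r).
$$
Then $g$ is smooth, $|g|\leq M$ and $G(T,\cdot)=g$. We shall enclose $G$ between a subsolution and a supersolution.

\subsection{A subsolution for large $r$}
Consider the operator
$$
\m Hv=\partial_tv+\tfrac12\Delta v+v_1v_2-K(1+v_1+v_2^2).
$$
By \eqref{h4}, we have $\m Nv\geq\m Hv$ wherever $v_1\geq0$.

Let $N\geq1$ be a constant, to be fixed below, and let $N'=5N\cosh^23$. We work in the region where $r\geq2$ and $q=q(r)\geq5N$. There we define
\begin{gather*}
h(r)=q(r)^{-1/2}+N'\int_r^\infty\frac{d\rho}{\rho\,q(\rho)^2},\qquad w=q\,\big(x_1-\ell(t)-h(r)\big),\qquad\theta=w-\frac Nq\jb w,\\
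U=rq\tanh\theta-(2+T-t)\,r.
\end{gather*}
The convergence of the integral in \eqref{q} is what makes $h$ finite. This function decreases to $0$, and
\begin{equation}\label{h}
\frac{N'}{rq^2}\leq-h'\leq\frac C{rq},\qquad|h''|\leq\frac C{r^2}.
\end{equation}
Put $S=1-\tanh^2\theta$. Since $|\theta|\geq|w|-\jb w/5$, there is a numerical constant $c_0$ such that
\begin{equation}\label{S}
S\jb w^2\leq c_0.
\end{equation}
We now fix $N=2(\|\ell'\|_\infty+K+T+c_0+4)$.

Writing $\theta=q\zeta-N(\zeta^2+q^{-2})^{1/2}$ with $\zeta=x_1-\ell-h$, we find
\begin{gather*}
\theta_1=q-\frac{Nw}{\jb w}\geq\frac{4q}5,\qquad\theta_{11}=-\frac{Nq}{\jb w^3},\qquad\partial_t\theta=-\ell'\theta_1,\\
\theta_2=|h'|\,\theta_1+\frac{q'}q\Big(w+\frac N{q\jb w}\Big).
\end{gather*}
Hence $U_1=rqS\theta_1>0$, and
\begin{gather*}
\partial_tU=-\ell'U_1+r,\qquad\tfrac12U_{11}=U_1\Big(\frac{\theta_{11}}{2\theta_1}-\theta_1\tanh\theta\Big),\\
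U_2=(q+rq')\tanh\theta+rqS\theta_2-(2+T-t).
\end{gather*}
In the sum $\frac12U_{11}+U_1U_2$ the leading terms $\mp U_1q\tanh\theta$ cancel. What remains is
\begin{equation}\label{HU}
\m HU=U_1\big(\Gamma+\Gamma'-\ell'-K-(2+T-t)\big)+\Big[r+\tfrac12U_{22}-K(1+U_2^2)\Big],
\end{equation}
where
$$
\Gamma=N\Big(\frac{w\tanh\theta}{\jb w}-\frac q{2\theta_1\jb w^3}\Big)+rq|h'|\,\theta_1S,\qquad
\Gamma'=rq'\Big(\tanh\theta+Sw+\frac{NS}{q\jb w}\Big).
$$

By \eqref{q} and \eqref{S}, $\Gamma'\geq-2-c_0$. We claim that $\Gamma\geq N/2$.
\begin{itemize}
\item If $|w|\geq2$, then $\theta$ has the sign of $w$ and $|\theta|\geq3/2$. So $w\tanh\theta/\jb w\geq\frac2{\sqrt5}\tanh\frac32\geq0.8$, while $q/(2\theta_1\jb w^3)\leq0.1$. The last term of $\Gamma$ is nonnegative, and thus $\Gamma\geq0.7N$.
\item If $|w|\leq2$, then $|\theta|\leq3$. The first term of $\Gamma$ is at least $-2N$. By \eqref{h} the last one is at least $\frac45N'/\cosh^23=4N$. Thus $\Gamma\geq2N$.
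\end{itemize}
By our choice of $N$, the first term on the right of \eqref{HU} is nonnegative.

For the bracket in \eqref{HU}, we have
$$
w_2=\frac{q'}qw-qh',\qquad w_{22}=\frac{q''}qw-2q'h'-qh''.
$$
With \eqref{q} and \eqref{h}, this yields $|\theta_2|\leq C\jb w/r$ and $|\theta_{22}|\leq Cq\jb w^2/r^2$. Also
$$
U_{22}=(2q'+rq'')\tanh\theta+2(q+rq')S\theta_2+rqS(\theta_{22}-2\theta_2^2\tanh\theta).
$$
By \eqref{S} we get $|U_2|\leq Cq$ and $|U_{22}|\leq Cq^2/r$, uniformly in $(t,x_1)$. So the bracket is at least $r-Cq^2$. As $q\leq C+\ln r$, there is $r_0\geq2$ with $q(r_0)\geq5N$ such that
\begin{equation}\label{sub}
U_1>0\quad\text{and}\quad\m HU\geq0\qquad\text{for }r\geq r_0.
\end{equation}

Let us check that
\begin{equation}\label{below}
U\leq G\qquad\text{for }r\geq r_0.
\end{equation}
If $x_1-\ell\leq h/2$, then $\theta\leq w\leq-\sqrt q/2$, so $\tanh\theta\leq-1+2e^{-\sqrt q}$. If $x_1-\ell\geq h/2$, then $\tanh(q(x_1-\ell))\geq1-2e^{-\sqrt q}$. In both cases $rq\tanh\theta-G\leq2rqe^{-\sqrt q}\leq2r$, which proves \eqref{below}.

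\subsection{Conclusion}
Define on $[0,T]\times\rset^2$
$$
v^\ell=\chi(r-r_0)\,U-C_1(1+T-t).
$$
For $r\leq r_0+2$, the functions $G$ and $\chi(r-r_0)U$ are bounded, and so are the derivatives of the latter that enter $\m H$. In view of \eqref{sub} and \eqref{below}, we can choose $C_1$ so large that everywhere
$$
v^\ell_1\geq0,\qquad\m Hv^\ell\geq0,\qquad v^\ell\leq G.
$$
In particular $v^\ell$ is a classical subsolution.

Apply the same construction to $-\ell$, and put $\bar v(t,x_1,r)=-v^{-\ell}(t,-x_1,r)$. Since $g$ is odd in $x_1$, we have $\bar v\geq G$. Moreover $\bar v_1\geq0$, so \eqref{h4} gives
$$
\m N\bar v\leq\partial_t\bar v+\tfrac12\Delta\bar v+\bar v_1\bar v_2+K(1+\bar v_1+\bar v_2^2)=-(\m Hv^{-\ell})(t,-x_1,r)\leq0.
$$
Lemma~\ref{exist} provides a classical solution $u^\ell$ of \eqref{pde} with $v^\ell\leq u^\ell\leq\bar v$.

Both barriers are bounded for $r\leq1$, and they are at most $rq+Cr$ in absolute value for $r\geq1$. Hence $|u^\ell|\leq C_\ell M$. If $x_1>\ell(t)$, then $\theta\to+\infty$ as $r\to\infty$, so $v^\ell/(rq)\to1$ and therefore $u^\ell/(rq)\to1$. If $x_1<\ell(t)$, then in the same way $\bar v/(rq)\to-1$ and $u^\ell/(rq)\to-1$. This proves \eqref{limit}.

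By Lemmas~\ref{exist} and~\ref{apriori}, each $u^\ell$ gives an admissible solution of BSDE$(g,f)$. If $\ell\neq\tilde\ell$, then by \eqref{limit} there is $t\in(0,T)$ such that $u^\ell(t,\cdot)$ and $u^{\tilde\ell}(t,\cdot)$ differ on a nonempty open set. So $u^\ell(t,B_t)\neq u^{\tilde\ell}(t,B_t)$ with positive probability. \qed

\medskip

Even the initial value $Y_0$ is not determined. Let $\ell\leq\tilde\ell$ with $\ell\neq\tilde\ell$. Since $g$ is nondecreasing in $x_1$, the Dirichlet solutions in the proof of Lemma~\ref{exist} are ordered. Along a common subsequence they give $u^\ell\geq u^{\tilde\ell}$, and the strong maximum principle yields $u^\ell(0,0)>u^{\tilde\ell}(0,0)$.

\section{Additional results}\label{add}

\subsection{Viscosity solutions}
The barriers of Lemma~\ref{barrier} also give comparison for \eqref{pde}. Only the terminal function has to be $O(M)$. The subsolution and the supersolution may grow quadratically, as in \cite{DLL06}.

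\begin{prop}\label{visc}
Assume \eqref{h1}, \eqref{h2} and \eqref{h3}, and let $g$ be continuous with $|g|\leq AM$. Let $v$ and $\bar v$ be respectively upper and lower semicontinuous on $[0,T]\times\rset^d$, with $|v|+|\bar v|\leq C\jb x^2$. Suppose that they are a viscosity subsolution and a viscosity supersolution of $\m Nu=0$ in $[0,T)\times\rset^d$. If $v(T,\cdot)\leq g\leq\bar v(T,\cdot)$, then $v\leq u\leq\bar v$, where $u$ is the classical solution of Theorem~\ref{uniq}.
\end{prop}

\begin{proof}
By Lemma~\ref{grad}, all the points $(t,x,u,\sigma^*\nabla u)$ with $t<T$ are tame. Take $\Psi_n$ from Lemma~\ref{barrier}, with a constant so large that $v-u\leq\Psi_n$ when $\jb x=R_n(t)$. Let $\mu$ be the maximum of $e^{\beta t}(v-u-\Psi_n)$ on the compact set $\{\jb x\leq R_n(t)\}$.

If $\mu>0$, it is attained at a point where $t<T$ and $\jb x<R_n(t)$. At this point $\phi=u+\Psi_n+\mu e^{-\beta t}$ touches $v$ from above, so $\m N\phi\geq0$. But by tameness $\m N\phi=\m N\phi-\m Nu$ is at most the left side of \eqref{strict}, which is negative. Hence $\mu\leq0$, and letting $n\to\infty$ gives $v\leq u$. The other inequality is symmetric.
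\end{proof}

\subsection{Homogeneous generators}
Condition \eqref{test} is the exact criterion for each single generator in a large class.

\begin{prop}\label{homog}
Let $X=B$, and let $M$ satisfy \eqref{h1} with $\kappa=1$. Let $f=f(z)$ be positively homogeneous of degree $2$ with a Lipschitz gradient. Suppose that $f(e)=0$ and $\nabla f(e)\neq0$ for some $e\in\rset^d$. Then the following are equivalent:
\begin{enumerate}
\item condition \eqref{test} holds;
\item for every Borel function $g$ with $g/M$ bounded, BSDE$(g,f)$ has a unique admissible solution;
\item for every smooth function $g$ with $g/M$ bounded, \eqref{pde} has a unique classical solution with $u/M$ bounded.
\end{enumerate}
\end{prop}

\begin{proof}
Theorem~\ref{uniq} and Proposition~\ref{visc} show that 1 implies 2 and 3. For the converse, Euler's relation gives $e\cdot\nabla f(e)=0$. After an orthogonal change of coordinates we may thus assume that $f(e_1)=0$ and $\nabla f(e_1)=c\,e_2$, where $c>0$ and $(e_i)$ is the canonical basis. Multiplying the unknown by $c$ replaces $f$ by $f/c$, so we may take $c=1$. For $z_1\geq0$, Taylor's formula at $z_1e_1$ gives $|f(z_1e_1+z_2e_2)-z_1z_2|\leq Cz_2^2$. Hence \eqref{h4} holds, and Theorem~\ref{nonuniq} applies when \eqref{test} fails.
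\end{proof}

Every indefinite quadratic form has such a vector $e$. Combined with \cite{BH08}, this gives the following statement for any $\alpha\in(1,2)$. \emph{If $f$ is a quadratic form, then BSDE$(g,f)$ has a unique admissible solution for every $g=O(\jb x^\alpha)$ if and only if $f$ is convex or concave.}

In particular, consider the Isaacs equation
$$
\partial_tu+\tfrac12\Delta u+\sup_{a\in\rset}\big\{a\,\partial_1u-\tfrac12a^2\big\}+\inf_{a'\in\rset}\big\{a'\partial_2u+\tfrac12a'^2\big\}=0.
$$
For every $\varepsilon>0$ it has uncountably many classical solutions of growth $O(|x|\ln^{1/2+\varepsilon}|x|)$ with the same smooth terminal value. So the comparison theorem of \cite{DLL06} does not extend to two unbounded control sets.

\section{BSDEs in dimension one}\label{one}
The layer of Section~\ref{proofn} needs two directions: the gradient is large across it, and perturbations travel along it. On the line we recover the whole subquadratic range, with no convexity.

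\begin{thm}\label{dimone}
Let $d=1$ and $X=B$, and let $f=f(z)$ have a Lipschitz derivative. Let $g$ be a Borel function with $|g|\leq A\jb x^\alpha$ for some $\alpha<2$. Then BSDE$(g,f)$ has exactly one admissible solution. If $g$ is continuous, the conclusion of Proposition~\ref{visc} holds as well.
\end{thm}

Here we estimate the speed $f'(\partial_xu)$ instead of the gradient. The point is that a slope $p$ can survive only if $f$ is almost linear on $[0,p]$. Regularizing effects of this nature are known for inviscid conservation laws with a general flux; see \cite{Mar19}. We compare $u$ with a solution issued from a step, an idea that goes back to \cite{KPP37}.

We need Sturm's theorem in the following form \cite{Mat82,Ang88}. Let $I$ be a compact interval, and let $D$ be continuous on $[0,\tau]\times I$ and nonzero on $[0,\tau]\times\partial I$. Suppose that, for $t>0$, $D$ is a classical solution of $\partial_tD=\frac12\partial_{xx}D+c(t,x)\partial_xD$ with $c$ bounded. Then $D(\tau,\cdot)$ has no more sign changes than $D(0,\cdot)$.

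\begin{lemme}\label{speed}
In the setting of Theorem~\ref{dimone}, let $u$ be a classical solution with $|u|\leq A\jb x^2$. Then
$$
|f'(\partial_xu(t,x))|\leq\frac{C\jb x}{\sqrt{T-t}},\qquad t<T,
$$
where $C$ depends only on $A$, $f$ and $T$.
\end{lemme}

\begin{proof}
Subtracting $f(0)(T-t)$ from $u$ and increasing $A$, we may assume that $f(0)=0$. Fix $t_0<T$ and $x_0$, and put $R=\jb{x_0}$ and $m=4AR^2$. Let $\tau\in(0,(T-t_0)/2]$, to be chosen below. On $[0,\tau]\times[-R,R]$ the function $v(t,x)=u(t_0+\tau-t,x_0+x)$ satisfies $|v|\leq m$ and
\begin{equation}\label{forward}
\partial_tv=\tfrac12\partial_{xx}v+f(\partial_xv).
\end{equation}
We must bound $f'(p)$, where $p=\partial_xv(\tau,0)$. The case $p=0$ is trivial, and by reflection we may assume that $p>0$.

Choose $\Lambda$ larger than $p$, than $12m/R$ and than $\max_{|x|\leq R}|\partial_xv(0,x)|$. Let $U$ be the solution of \eqref{forward} on the whole line with
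$$
U(0,x)=\max\{-3m,\min\{\Lambda x,3m\}\},\qquad|U|\leq3m,\qquad|\partial_xU|\leq\Lambda.
$$
To obtain it, one makes $f$ globally Lipschitz by modifying it outside $[-\Lambda,\Lambda]$. The two bounds then follow by comparison with constants and with translates.

For $a\geq R/2$, consider the function $3m-96m(x-a)^2/R^2-C_1mt$ on the strip $|x-a|\leq R/4$. It lies below $U$ at $t=0$ and on the sides of the strip. Because $m/R^2=4A$, it is a subsolution of \eqref{forward} for a constant $C_1$ that depends only on $A$ and $f$. We take $\tau=\min\{(T-t_0)/2,1/C_1\}$. By comparison and a symmetric argument, for $t\leq\tau$,
$$
U(t,x)\geq2m\quad\text{if }x\geq R/2,\qquad U(t,x)\leq-2m\quad\text{if }x\leq-R/2.
$$
In particular there is $a\in(-R/2,R/2)$ with $U(\tau,a)=v(\tau,0)$.

The difference $D(t,x)=U(t,x+a)-v(t,x)$ is negative at $x=-R$ and positive at $x=R$. By the choice of $\Lambda$ it has exactly one sign change at $t=0$. By Sturm's theorem it has only one at $t=\tau$. Since $D(\tau,0)=0$, this forces $\partial_xD(\tau,0)\geq0$, that is, $\partial_xU(\tau,a)\geq p$.

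Now let $0<k<p$, and consider the affine solution of \eqref{forward}
$$
V(t,x)=U(\tau,a)+k(x-a)+f(k)(t-\tau).
$$
The function $U-V$ is positive near $-\infty$ and negative near $+\infty$, uniformly in $t\leq\tau$. At time $\tau$ it vanishes at $a$ with a positive slope, so it has at least three sign changes. By Sturm's theorem it has at least three zeros at time $0$. Each of the two half-lines on which $U(0,\cdot)$ is constant contains at most one of them. Hence $U(0,x')=V(0,x')$ for some $x'$ with $|x'|\leq3m/\Lambda$. As $k<\Lambda$, we get
$$
|f(k)\tau+ka|=|U(\tau,a)+kx'-U(0,x')|\leq7m.
$$

So the function $F(k)=f(k)+ka/\tau$ satisfies $|F|\leq7\varepsilon^2$ on $[0,p]$, where $\varepsilon=\sqrt{m/\tau}$. If $p\leq\varepsilon$, then $|f'(p)-f'(0)|\leq C\varepsilon$ because $f'$ is Lipschitz. If $p>\varepsilon$, Taylor's formula on $[0,\varepsilon]$ and on $[p-\varepsilon,p]$ gives $|F'(0)|+|F'(p)|\leq C\varepsilon$, and the same inequality follows. Finally $\varepsilon\leq CR/\sqrt{T-t_0}$.
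\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimone}]
We may assume $\alpha\geq1$. Then \eqref{h1} and \eqref{h2} hold with $\kappa=1$ and $M(r)=r^\alpha$. Replace \eqref{bounds} by
$$
|Y_t|\leq C\jb{B_t}^\alpha,\qquad|f'(Z_t)|\leq\frac{C\jb{B_t}}{\sqrt{T-t}}.
$$
For continuous $g$, Lemmas~\ref{apriori}, \ref{exist} and~\ref{speed} give a solution with these bounds. The bounds are preserved under almost everywhere convergence. They also imply tameness with $\omega(r)=r$, since $|f(z+\zeta)-f(z)|\leq|f'(z)||\zeta|+C|\zeta|^2$. These are the only properties of \eqref{bounds} used at the end of Section~\ref{proofu}, so that argument gives existence and uniqueness for Borel $g$. The proof of Proposition~\ref{visc} applies with Lemma~\ref{speed} in place of Lemma~\ref{grad}.
\end{proof}

\end{document}
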